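\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\forces}{\Vdash}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\nx}{\mathrm{next}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On the structure of stationary sets above $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We show that above $\omega_1$, reflection works against saturation.
Under CH, the analogue at $\omega_2$ of
$\mathrm{MA}^+(\sigma\mbox{-closed})$ implies that the nonstationary
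ideal is not presaturated on any stationary set of points of cofinality
$\omega_1$. If CH holds and a Cohen subset of $\omega_3$ is added, the
analogue of the Strong Reflection Principle is false. Similar results
hold at larger cardinals.
\end{abstract}

\section{Introduction}

We study stationary subsets of a regular cardinal $\kappa>\omega_1$, and
stationary sets of models of size less than $\kappa$. At $\omega_1$, the
Weak and Strong Reflection Principles control the nonstationary ideal
\cite{FMSh,FJ,Cox}:
$$\begin{array}{ccccc}
&&\mathrm{SRP}&\longrightarrow&\mbox{saturated}\\
&&\downarrow&&\downarrow\\
\mathrm{MA}^+(\sigma\mbox{-closed})&\longrightarrow&\mathrm{WRP}&
\longrightarrow&\mbox{presaturated}
\end{array}$$
$$\mbox{Fig.\ 1.1}$$
All these statements follow from Martin's Maximum. The structure theorem
of Feng, Jech and Zapletal \cite{FJZ} rests on having WRP and saturation
together.

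Does this theory lift to $\omega_2$? Two restrictions are known to be
necessary. Saturation can hold only on points of cofinality $\omega_1$
\cite{GSh}, and reflection cannot hold for arbitrary models of size
$\aleph_1$ \cite{FM}. So assume CH, and consider only points of
cofinality $\omega_1$ and countably closed models. The analogues of
$\mathrm{MA}^+$ and WRP are then consistent. We prove that they lead to
the opposite conclusion:
$$\begin{array}{ccc}
\mathrm{MA}^+(\omega_2\mbox{-closed})&\searrow&\\
&&\mbox{nowhere presaturated}\\
\mbox{WRP, in a Cohen extension}&\nearrow&
\end{array}$$
$$\mbox{Fig.\ 1.2}$$

These implications are Theorems \ref{MA} and \ref{WRP}. It follows that
the analogue of SRP fails once a Cohen subset of $\omega_3$ is added
(Theorem \ref{SRP}). At $\omega_1$, by contrast, Martin's Maximum
survives the addition of a Cohen subset of any regular
$\lambda\geq\omega_2$ \cite{L}.

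We also show that the method of \cite{FMSh} cannot be adapted. An
iteration over a model of CH that preserves CH at its intermediate
stages, preserves stationary sets, and adds Cohen subsets of $\omega_2$
cofinally often does not give presaturation (Theorem \ref{iter}). In
particular, let any inaccessible cardinal be L\'evy collapsed to
$\omega_3$ over a model of CH. Then forcing with the stationary sets of
points of cofinality $\omega_1$ makes $\omega_3$ have cofinality $\omega$.
If the cardinal was supercompact, this ideal is precipitous \cite{FMSh}.
The results of Sections 3 and 4 also apply to inaccessible cardinals.

Gitik and Shelah \cite{GSh} asked whether the nonstationary ideal on
$\omega_2$, restricted to cofinality $\omega_1$, can be saturated. We do
not settle this problem. We show that it cannot be solved positively in
the way it was solved at $\omega_1$ in \cite{FMSh}. We also do not know
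whether the Cohen subset can be dispensed with in Sections 5 and 6. Some
hypothesis is needed in Fig.\ 1.2, since Woodin showed that the ideal can
be saturated on some stationary subset of $\omega_2$ (see \cite{FK}).

The closest earlier work is that of Foreman and Magidor \cite{FM}, who
excluded presaturated ideals on $\omega_2$ under PFA, where CH fails. The
idea of Section 3, shrinking a ladder $\omega$ times and following its
next point, is Shelah's. It appears in his theorems on nonuniformization
\cite[Appendix]{S} and on club guessing at the critical cofinality
\cite{S413}; see also \cite{SS,IR}. The use of saturation to turn
stationary guessing into guessing almost everywhere goes back to
\cite{GSh}. What we add is that presaturation suffices for Shelah's
argument, and that the resulting ladder systems contradict reflection.

\section{Definitions}

Throughout, $\kappa>\omega_1$ is regular, and $\theta$ is a sufficiently
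large regular cardinal. The letters $S$ and $T$ denote stationary subsets
of $\kappa$ {\sl all of whose elements have uncountable cofinality}.

A {\sl model} is an $X\prec H_\theta$ such that $|X|<\kappa$ and
\begin{equation}
\delta_X=X\cap\kappa
\end{equation}
is an ordinal. If $b\in X$ and $|b|<\kappa$ then $b\subset X$. If $C\in X$
is a club in $\kappa$ then $\delta_X\in C$. For every $S$, each element of
$H_\theta$ belongs to a model $X$ with $\delta_X\in S$.

An {\sl antichain} is a family of stationary sets with pairwise
nonstationary intersections. For an antichain $\cA$, let $\cA|T$ be the set
of all $A\in\cA$ such that $A\cap T$ is stationary. A model $X$ {\sl
catches} $\cA$ if $\delta_X\in A$ for some $A\in\cA\cap X$. There is at
most one such $A$, because $X$ contains a club disjoint from the
intersection of any two members of $\cA\cap X$.

\begin{definition}
$\NS|S$ is {\sl saturated} if every antichain of subsets of $S$ has size
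at most $\kappa$. It is {\sl countably presaturated} if for any maximal
antichains $\cA_n$, $n<\omega$, of subsets of $S$, every stationary subset
of $S$ has a stationary subset $T$ such that $\cA_n|T$ has size at most
$\kappa$ for all $n$.
\end{definition}

Presaturation is the same property for any number less than $\kappa$ of
antichains. We shall always refute the countable version, which is
weaker. Both versions follow from saturation and pass to stationary
subsets of $S$.

For a set $C$ of ordinals and $\beta<\sup C$, let
\begin{equation}
\nx(C,\beta)=\min\{\gamma\in C\;|\;\gamma>\beta\}.
\end{equation}

\begin{definition}
A {\sl ladder system} on $S$ is a sequence
$\langle D_\alpha\;|\;\alpha\in S\rangle$ in which each $D_\alpha$ is a
club in $\alpha$. A club $C\subset\kappa$ {\sl outruns} $D_\alpha$ if the set
$$\{\beta\in D_\alpha\;|\;\nx(C,\beta)\geq\nx(D_\alpha,\beta)\}$$
contains a club in $\alpha$.
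\end{definition}

\begin{definition}
A ladder system on $S$ is {\sl elusive} if for every club
$C\subset\kappa$, the set of all $\alpha\in S$ such that $C$ outruns
$D_\alpha$ is nonstationary.
\end{definition}

\begin{definition}
$S$ is {\sl tame} if $|\beta|^{|\eta|}<\kappa$ whenever $\alpha\in S$,
$\eta<\cf\,\alpha$ and $\beta<\kappa$. A model $X$ is {\sl closed} if it
contains every sequence of its elements of length less than
$\cf\,\delta_X$.
\end{definition}

Every $S$ is tame if $\kappa$ is inaccessible, or if $\kappa=\mu^+$ and
$\mu^{<\mu}=\mu$. The latter case includes $\kappa=\omega_2$ under CH.

\begin{lemma}\label{closed}
If $S$ is tame, then each element of $H_\theta$ belongs to a closed model
$X$ with $\delta_X\in S$.
\end{lemma}

\begin{proof}
Build a continuous increasing chain $\langle X_\xi\;|\;\xi<\kappa\rangle$
of models containing the given element, with $\xi\in X_{\xi+1}$. Put into
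$X_{\xi+1}$ all $\eta$--sequences from $X_\xi$, for every $\eta\leq\xi$
such that $|X_\xi|^{|\eta|}<\kappa$. This is possible since $\kappa$ is
regular. Choose $\alpha\in S$ with $\delta_{X_\alpha}=\alpha$. A sequence
from $X_\alpha$ of length $\eta<\cf\,\alpha$ has its range in some $X_\xi$
with $\eta\leq\xi<\alpha$. By tameness, it belongs to $X_{\xi+1}$.
\end{proof}

\section{Ladders and presaturation}

This section is in ZFC, with no assumption on cardinal arithmetic.

\begin{theorem}\label{main}
Assume that no stationary subset of $S$ carries an elusive ladder system.
Then there are maximal antichains $\cA_n$, $n<\omega$, of subsets of $S$,
and a parameter $z\in H_\theta$, such that

(a) no closed model containing $z$ catches all the $\cA_n$, and

(b) for every stationary $T\subset S$, some $\cA_n|T$ has size greater
than $\kappa$.
\end{theorem}

\begin{proof}
We construct $\cA_n$ by induction, together with a ladder system
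$\langle D^{n,T}_\alpha\;|\;\alpha\in T\rangle$ for each $T\in\cA_n$.

For every stationary $T\subset S$, the set of all $\alpha\in T$ such that
$T\cap\alpha$ is nonstationary in $\alpha$ is stationary. Indeed, given a
club $C$, the least limit point of $C$ that belongs to $T$ is such an
$\alpha$. Thus we may choose a maximal antichain $\cA_0$ and ladder
systems such that
\begin{equation}\label{start}
D^{0,T}_\alpha\cap T=\emptyset\qquad(T\in\cA_0,\ \alpha\in T).
\end{equation}

Suppose that $\cA_n$ and its ladder systems are given, and let
$T\in\cA_n$. No restriction of
$\langle D^{n,T}_\alpha\;|\;\alpha\in T\rangle$ to a stationary set is
elusive. Hence there is a maximal antichain of subsets $T'$ of $T$, each
with a club $C_{n,T'}$ that outruns $D^{n,T}_\alpha$ for all
$\alpha\in T'$. We call $T$ the {\sl parent} of these sets. For
$\alpha\in T'$, choose a club $D^{n+1,T'}_\alpha\subset D^{n,T}_\alpha$ in
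$\alpha$ such that
\begin{equation}\label{step}
\nx(D^{n,T}_\alpha,\beta)\leq\nx(C_{n,T'},\beta)
\qquad\mbox{for all }\beta\in D^{n+1,T'}_\alpha.
\end{equation}
Let $\cA_{n+1}$ be the union of these antichains over all $T\in\cA_n$. It
is a maximal antichain of subsets of $S$. Let $z$ code the whole
construction.

\medskip
\noindent{\sl Claim.} There is no model $X$ containing $z$ and a set $b$
of size less than $\kappa$ such that for every $n$, $\delta_X$ belongs to
a member of $\cA_n\cap b$.
\medskip

Suppose that $X$ and $b$ are such. Let $\alpha=\delta_X$, and let
$T_n\in\cA_n\cap b$ contain $\alpha$. Then $T_n\in X$. The parent of
$T_{n+1}$ is a member of $\cA_n\cap X$ containing $\alpha$, so it is
$T_n$. Let
$$C=\bigcap\{C_{n,T}\;|\;n<\omega,\ T\in\cA_{n+1}\cap b\}.$$
This is a club in $\kappa$, and $C\in X$. Write $D^n=D^{n,T_n}_\alpha$ and
$D=\bigcap_n D^n$. The $D^n$ form a decreasing sequence of clubs in
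$\alpha$. Since $\alpha\in S$ has uncountable cofinality, $D$ is a club in
$\alpha$.

Let $\beta\in D$. The ordinals $\nx(D^n,\beta)$ are nondecreasing in $n$,
and they are bounded by $\nx(D,\beta)$. Their supremum belongs to every
$D^n$, so it equals $\nx(D,\beta)$. By (\ref{step}), each of them is at
most $\nx(C_{n,T_{n+1}},\beta)$, which is at most $\nx(C,\beta)$. Therefore
\begin{equation}\label{gap}
\nx(D,\beta)\leq\nx(C,\beta)\qquad\mbox{for all }\beta\in D.
\end{equation}

The set $C\cap T_0$ belongs to $X$ and is unbounded in $\kappa$. So we can
choose $\gamma\in C\cap T_0$ with $\min D<\gamma<\alpha$. Let
$\beta=\sup(D\cap\gamma)$, and note that $\beta\in D$. If $\beta=\gamma$,
then $\gamma\in D$. If $\beta<\gamma$, then (\ref{gap}) gives
$$\gamma\leq\nx(D,\beta)\leq\nx(C,\beta)\leq\gamma,$$
and again $\gamma\in D$. Thus $\gamma\in D^0\cap T_0$, contrary to
(\ref{start}). This proves the Claim.

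(a) Suppose that a closed model $X$ containing $z$ catches each $\cA_n$,
as witnessed by $T_n$. Then $\delta_X\in S$, so $X$ is closed under
$\omega$--sequences. Hence $b=\{T_n\;|\;n<\omega\}\in X$, contrary to the
Claim.

(b) Suppose that every $\cA_n|T$ has size at most $\kappa$. Enumerate
their union as $\langle A_\xi\;|\;\xi<\kappa\rangle$, possibly with
repetitions. For each $n$, the set
$$\{\alpha\in T\;|\;\mbox{there is no }\xi<\alpha\mbox{ with }
\alpha\in A_\xi\in\cA_n\}$$
has nonstationary intersection with every member of $\cA_n$. By
maximality, it is nonstationary. Let $X$ be a model containing $z$, $T$
and the enumeration, with $\delta_X\in T$. For each $n$ there is then some
$\xi_n<\delta_X$ such that $\delta_X\in A_{\xi_n}\in\cA_n$. As
$\cf\,\delta_X>\omega$, the $\xi_n$ are all below some $\eta<\delta_X$.
Now $b=\{A_\xi\;|\;\xi<\eta\}\in X$ contradicts the Claim.
\end{proof}

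\begin{corollary}\label{elusive}
If $\NS|S$ is countably presaturated, then every stationary subset of $S$
has a stationary subset that carries an elusive ladder system.
\end{corollary}

\begin{corollary}\label{cof}
Assume that $2^\kappa=\kappa^+$ and that no stationary subset of $S$
carries an elusive ladder system. Then forcing with the stationary subsets
of $S$ changes the cofinality of $\kappa^+$ to $\omega$.
\end{corollary}

\begin{proof}
Index each antichain $\cA_n$ of Theorem \ref{main} injectively by ordinals
less than $\kappa^+$. The generic filter contains exactly one member of
$\cA_n$; let $i_n$ be its index. If some $T$ forced all $i_n$ to be less
than a fixed $\eta<\kappa^+$, then every member of $\cA_n|T$ would have
index less than $\eta$. This contradicts (b).
\end{proof}

\section{Generic clubs}

We now show that a generic club prevents a ladder system from being
elusive. A forcing is $\kappa$--{\sl closed} if descending sequences of
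length less than $\kappa$ have lower bounds. Let $P_\kappa$ consist of the
nonempty subsets of $\kappa$ that are closed and have a largest element,
ordered by end--extension. It is $\kappa$--closed, and it adds a club
$\dot C\subset\kappa$. It is a version of the forcing that adds a Cohen
subset of $\kappa$.

\begin{lemma}\label{generic}
Let $S$ be tame and let $\langle D_\alpha\;|\;\alpha\in S\rangle$ be a
ladder system. Then $P_\kappa$ forces that $\dot C$ outruns $D_\alpha$ for
stationarily many $\alpha\in S$.
\end{lemma}

\begin{proof}
Let $p$ be a condition and $\dot K$ a name for a club in $\kappa$. Take a
closed model $X$ containing $p$, $P_\kappa$ and $\dot K$, with
$\alpha=\delta_X\in S$. Let $\nu=\cf\,\alpha$, and let
$\langle\alpha_i\;|\;i<\nu\rangle$ be increasing and cofinal in $\alpha$.
We construct a descending sequence $\langle p_i\;|\;i<\nu\rangle$ of
conditions in $X$, starting with $p_0=p$. Write $\beta_i=\max p_i$; thus
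$\beta_i<\alpha$.

Given $p_i$, the condition $p_i\cup\{\nx(D_\alpha,\beta_i)\}$ belongs to
$X$, because $\alpha\subset X$. Extend it to $p_{i+1}\in X$ such that
$\beta_{i+1}>\alpha_i$ and $p_{i+1}$ forces some ordinal in the interval
$(\alpha_i,\alpha)$ into $\dot K$. If $i$ is a limit, let
$p_i=\bigcup_{j<i}p_j\cup\{\sup_{j<i}\beta_j\}$. This condition is in $X$
because $X$ is closed.

The condition $q=\bigcup_{i<\nu}p_i\cup\{\alpha\}$ extends $p$ and forces
$\alpha\in\dot K$. It also forces
$\nx(\dot C,\beta_i)=\nx(D_\alpha,\beta_i)$ for all $i$. Since
$\{\beta_i\;|\;i<\nu\}\cap D_\alpha$ is a club in $\alpha$, $q$ forces
that $\dot C$ outruns $D_\alpha$.
\end{proof}

The same construction, without the ladder and with arbitrary lower bounds
in $X$ at limit steps, proves the familiar fact that every
$\kappa$--closed forcing preserves tame stationary sets.

\begin{definition}
$\mathrm{MA}^+(\kappa\mbox{-closed})$ is the following statement. Given a
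$\kappa$--closed forcing, a family of $\kappa$ dense sets, and a name
$\dot A$ for a stationary subset of $\kappa$, there is a filter $G$ that
meets the dense sets and is such that
$\{\alpha\;|\;(\exists p\in G)\;p\forces\alpha\in\dot A\}$ is stationary.
\end{definition}

For $\kappa=\omega_2$, the argument of \cite{FMSh} shows that this axiom
holds after a supercompact cardinal is L\'evy collapsed to $\omega_3$ over
a model of CH. We use the axiom only for $P_\kappa$.

\begin{theorem}\label{MA}
Assume $\mathrm{MA}^+(\kappa\mbox{-closed})$. Then there is no tame $S$
for which $\NS|S$ is countably presaturated.
\end{theorem}

\begin{proof}
Subsets of tame sets are tame. By Corollary \ref{elusive}, it is enough to
show that no ladder system $\langle D_\alpha\;|\;\alpha\in T\rangle$ on a
tame set $T$ is elusive. Let $\dot A$ name the set of all $\alpha\in T$
such that $\dot C$ outruns $D_\alpha$. By Lemma \ref{generic}, $\dot A$ is
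forced to be stationary. Apply the axiom to $\dot A$ and the dense sets
$\{p\;|\;\max p>\xi\}$, $\xi<\kappa$. We obtain a filter $G$ whose union
$C$ is a club.

Suppose that some $p\in G$ forces $\alpha\in\dot A$. We may assume that
$\max p>\alpha$. Then $p$ determines $\nx(\dot C,\beta)$ for all
$\beta<\alpha$, and the values are those of $C$. As $P_\kappa$ adds no
subsets of $\alpha$, it follows that $C$ outruns $D_\alpha$. This happens
for stationarily many $\alpha$.
\end{proof}

The next theorem needs no large cardinal. Its hypothesis describes the
final model of an iteration in which every subset of $\kappa$ appears at
an intermediate stage, $P_\kappa$ is used cofinally often, and the tails
preserve stationary sets.

\begin{theorem}\label{iter}
Suppose that for every $A\subset\kappa$ there are an inner model $W$ of
ZFC and a club $C$ such that

(i) $A,S\in W$, and $S$ is tame in $W$,

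(ii) $C$ is generic over $W$ for $(P_\kappa)^W$, and

(iii) every subset of $S$ that is stationary in $W[C]$ is stationary.

\noindent Then no stationary subset of $S$ carries an elusive ladder
system. Hence $\NS|T$ is not countably presaturated for any stationary
$T\subset S$.
\end{theorem}

\begin{proof}
Given a ladder system on a stationary $T\subset S$, let $A$ code it and
choose $W$ and $C$ accordingly. By Lemma \ref{generic} in $W$, the model
$W[C]$ satisfies that $C$ outruns $D_\alpha$ for a stationary set of
$\alpha\in T$. Outrunning is upward absolute, and the set remains
stationary by (iii). The last assertion follows from Corollary
\ref{elusive}.
\end{proof}

\begin{corollary}\label{levy}
Let $\delta>\kappa$ be inaccessible and let $G$ be generic for
$\Col(\kappa,<\delta)$. In $V[G]$, for every tame $S$, forcing with the
stationary subsets of $S$ changes the cofinality of $\kappa^+$ to $\omega$.
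\end{corollary}

\begin{proof}
In $V[G]$ we have $2^\kappa=\kappa^+=\delta$. Given $A\subset\kappa$, the
chain condition gives $\beta<\delta$ such that $A$ and $S$ belong to
$W=V[G\restriction\beta]$. By the absorption property of the L\'evy
collapse, $V[G]$ is a $\kappa$--closed extension of $W[C]$, for some $C$
that is generic over $W$ for $P_\kappa$. All these models have the same
bounded subsets of $\kappa$, so $S$ is tame in each of them. Thus (iii)
holds as well. Apply Theorem \ref{iter} and Corollary \ref{cof}.
\end{proof}

\section{Weak reflection principle}

From now on, $\kappa=\mu^+$, where $\mu$ is regular and uncountable and
$\mu^{<\mu}=\mu$. Let $\lambda>\kappa$ be regular, and let
$$E=\{\alpha<\kappa\;|\;\cf\,\alpha=\mu\}.$$
The space $[H_\lambda]^\omega$ of \cite{FJZ} is replaced by
\begin{equation}
\cX_\lambda=\{X\prec H_\lambda\;|\;|X|=\mu,\ \delta_X\in E,\
X^{<\mu}\subset X\}.
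\end{equation}
Stationarity of subsets of $\cX_\lambda$ refers to
$[H_\lambda]^{<\kappa}$. Thus $\cS\subset\cX_\lambda$ is stationary if and
only if every operation $F:H_\lambda^{<\omega}\to H_\lambda$ has a closure
point in $\cS$. If $Z$ is a closed model with $H_\lambda\in Z$ and
$\delta_Z\in E$, then $Z\cap H_\lambda\in\cX_\lambda$.

\begin{definition}
A set $\cS\subset\cX_\lambda$ {\sl reflects} if
$\cS\cap[Y]^{<\kappa}$ is stationary in $[Y]^{<\kappa}$ for some $Y$ of
size $\kappa$ with $\kappa\subset Y\subset H_\lambda$.
$\mathrm{WRP}(\kappa,\lambda)$ states that every stationary subset of
$\cX_\lambda$ reflects.
\end{definition}

This principle holds after a supercompact cardinal is L\'evy collapsed to
$\kappa^+$ (cf.\ \cite{FM}). The first step in the usual proof of
presaturation from WRP goes through without change.

\begin{lemma}\label{one}
Assume $\mathrm{WRP}(\kappa,\lambda)$, and let $\cA$ be a maximal antichain
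of subsets of $E$. All but nonstationarily many $X\in\cX_\lambda$ have an
extension $X'\in\cX_\lambda$ that catches $\cA$ and has
$\delta_{X'}=\delta_X$.
\end{lemma}

\begin{proof}
Otherwise the set $\cS$ of exceptions reflects at some $Y$. Write $Y$ as
the union of a continuous increasing sequence
$\langle Y_\alpha\;|\;\alpha<\kappa\rangle$ of sets of size $\mu$. The set
$T=\{\alpha\;|\;Y_\alpha\in\cS,\ \delta_{Y_\alpha}=\alpha\}$ is stationary,
so $T\cap A$ is stationary for some $A\in\cA$. Take a closed model $Z$
containing $H_\lambda$, $A$ and the sequence, with $\delta_Z\in T\cap A$.
Then $Z\cap H_\lambda$ extends $Y_{\delta_Z}$ and catches $\cA$. This is a
contradiction.
\end{proof}

At $\omega_1$ one repeats this step $\omega$ times and takes the union.
Theorem \ref{main}(a) shows that here the repetition can fail completely.
In the L\'evy collapse of a supercompact cardinal, each antichain can be
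caught as in Lemma \ref{one}. Yet there are countably many antichains that
no closed model containing $z$ catches simultaneously.

We next turn an elusive ladder system into a failure of reflection. Let
$Q_\lambda$ consist of all functions $p:\gamma\to\kappa$, $\gamma<\lambda$,
ordered by extension. This is the forcing that adds a Cohen subset of
$\lambda$. It is $\lambda$--closed, so it changes neither $H_\lambda$ nor
$\cX_\lambda$. We say that $V$ is a {\sl Cohen extension at} $\lambda$ if
$V=W[d]$, where $d:\lambda\to\kappa$ is generic over $W$ for $Q_\lambda$.

\begin{lemma}\label{nonrefl}
Let $V$ be a Cohen extension at $\lambda$, and let $S\subset E$ carry an
elusive ladder system. Then there is a set
$\cS\subset\{X\in\cX_\lambda\;|\;\delta_X\in S\}$ such that

(a) $\{X\in\cS\;|\;\delta_X\in T\}$ is stationary for every stationary
$T\subset S$, and

(b) $\cS$ does not reflect.
\end{lemma}

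\begin{proof}
Let $V=W[d]$ and let $\langle D_\alpha\;|\;\alpha\in S\rangle$ be elusive.
Let $\cS$ be the set of all $X\in\cX_\lambda$ with $\alpha=\delta_X\in S$
for which there are continuous increasing sequences
$\langle\beta_i\;|\;i<\mu\rangle$ cofinal in $\alpha$ and
$\langle\gamma_i\;|\;i<\mu\rangle$ cofinal in $\sup(X\cap\lambda)$ such that
\begin{equation}\label{pattern}
d(\gamma_i)\geq\nx(D_\alpha,\beta_i)\qquad\mbox{for all }i<\mu.
\end{equation}

(a) The set $T$ and the ladder system belong to $W$, and we work there.
Let $p\in Q_\lambda$ and let $\dot F$ be a name for an operation on
$H_\lambda$. Take a closed model $Z$ containing $p$, $\dot F$, $Q_\lambda$
and $H_\lambda$, with $\alpha=\delta_Z\in T$. Let
$\langle\beta_i\;|\;i<\mu\rangle$ be continuous, increasing and cofinal in
$\alpha$. Enumerate the dense open subsets of $Q_\lambda$ that belong to
$Z$ as $\langle O_i\;|\;i<\mu\rangle$.

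We construct conditions $p_i\in Z$, with $p_0=p$, and write
$\gamma_i=\dom\,p_i$. Given $p_i$, extend it by the value
$\nx(D_\alpha,\beta_i)$ at $\gamma_i$. The result is in $Z$, and we extend
it further to $p_{i+1}\in O_i\cap Z$. At limits we take unions, which
belong to $Z$ because $Z$ is closed.

Let $q=\bigcup_{i<\mu}p_i$ and $X=Z\cap H_\lambda$. The $\gamma_i$ are
continuous and increasing, and by density they are cofinal in
$\sup(X\cap\lambda)$. So $q$ forces (\ref{pattern}). For each
$a\in X^{<\omega}$, some $p_i$ decides $\dot F(a)$, and the value belongs
to $X$. Hence $q$ forces that $X$ is a closure point of $\dot F$ in $\cS$.

(b) Suppose that $\cS$ reflects at $Y$. Write $Y$ as the union of a
continuous increasing sequence
$\langle Y_\alpha\;|\;\alpha<\kappa\rangle$ of sets of size $\mu$. Then
$$T=\{\alpha\in S\;|\;Y_\alpha\in\cS,\ \delta_{Y_\alpha}=\alpha\}$$
is stationary. The function $h(\alpha)=\sup(Y_\alpha\cap\lambda)$ is
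continuous and nondecreasing, with values less than $\lambda$.

First suppose that $h$ is eventually constant, with value $\gamma$. Then
$\cf\,\gamma=\mu$. Fix a continuous increasing sequence
$\langle\gamma_i^*\;|\;i<\mu\rangle$ cofinal in $\gamma$, and let
$\eta=\sup_i d(\gamma_i^*)<\kappa$. Take $\alpha\in T$ with $\alpha>\eta$
and $h(\alpha)=\gamma$, and sequences satisfying (\ref{pattern}) for
$Y_\alpha$. We have $\gamma_i=\gamma_i^*$ for a club of $i<\mu$. For such
an $i$ with $\beta_i>\eta$, (\ref{pattern}) fails. This is a contradiction.

So $h$ is not eventually constant. Let $C$ be the club of all limit
ordinals $\alpha<\kappa$ such that $h(\beta)<h(\alpha)$ and
$d(h(\beta))<\alpha$ for all $\beta<\alpha$. Let $\alpha\in T\cap C$, and
take sequences satisfying (\ref{pattern}) for $Y_\alpha$. Both
$\langle h(\beta_i)\;|\;i<\mu\rangle$ and
$\langle\gamma_i\;|\;i<\mu\rangle$ are continuous and nondecreasing. Both
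have supremum $h(\alpha)$ and do not attain it. Hence for a club of
$i<\mu$ we have $h(\beta_i)=\gamma_i$ and $\beta_i\in D_\alpha$. For these
$i$,
$$\nx(C,\beta_i)>d(h(\beta_i))=d(\gamma_i)\geq\nx(D_\alpha,\beta_i).$$
Thus $C$ outruns $D_\alpha$ for every $\alpha\in T\cap C$, although the
ladder system is elusive.
\end{proof}

Together with Corollary \ref{elusive}, this gives the second implication
of Fig.\ 1.2.

\begin{theorem}\label{WRP}
If $V$ is a Cohen extension at $\lambda$ and
$\mathrm{WRP}(\kappa,\lambda)$ holds, then there is no stationary
$S\subset E$ for which $\NS|S$ is countably presaturated.
\end{theorem}

\section{Strong reflection principle}

We keep the assumptions of Section 5, and lift the definitions of
\cite{FJ}.

\begin{definition}
A set $\cS\subset\cX_\lambda$ is {\sl projective stationary} if
$\{X\in\cS\;|\;\delta_X\in T\}$ is stationary for every stationary
$T\subset E$. It {\sl contains a $\kappa$--chain} if there is a continuous
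increasing sequence $\langle Y_\alpha\;|\;\alpha<\kappa\rangle$ of subsets
of $H_\lambda$ of size $\mu$, whose union includes $\kappa$, such that
$Y_\alpha\in\cS$ for all $\alpha\in E$. $\mathrm{SRP}(\kappa,\lambda)$
states that every projective stationary subset of $\cX_\lambda$ contains a
$\kappa$--chain.
\end{definition}

No requirement is placed on the terms $Y_\alpha$ with $\alpha\notin E$. In
this way the principle avoids the known obstacles at small cofinalities.

\begin{theorem}\label{SRP}
If $V$ is a Cohen extension at $\lambda$, then
$\mathrm{SRP}(\kappa,\lambda)$ is false.
\end{theorem}

\begin{proof}
Assume $\mathrm{SRP}(\kappa,\lambda)$. We first show, by the argument of
\cite{FJ}, that $\NS|E$ is saturated. Let $\cA$ be a maximal antichain of
subsets of $E$, and let $\cS_\cA$ be the set of all $X\in\cX_\lambda$ that
catch $\cA$. Given a stationary $T\subset E$, choose $A\in\cA|T$. Lemma
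\ref{closed} provides stationarily many $X\in\cX_\lambda$ with $A\in X$ and
$\delta_X\in A\cap T$. So $\cS_\cA$ is projective stationary, and it
contains a $\kappa$--chain $\langle Y_\alpha\;|\;\alpha<\kappa\rangle$.

Let $T\in\cA$. For almost all $\alpha\in T$ we have
$\delta_{Y_\alpha}=\alpha$, and so $\alpha\in A_\alpha$ for some
$A_\alpha\in\cA\cap Y_\alpha$. By continuity and Fodor's Lemma, $A_\alpha$
is constant on a stationary subset of $T$. As $\cA$ is an antichain, the
constant value is $T$. Hence $\cA\subset\bigcup_\alpha Y_\alpha$, and
$|\cA|\leq\kappa$.

By Corollary \ref{elusive}, some stationary $S\subset E$ carries an elusive
ladder system. Let $\cS$ be given by Lemma \ref{nonrefl}. By part (a) of
that lemma and by Lemma \ref{closed}, the set
$$\cS\cup\{X\in\cX_\lambda\;|\;\delta_X\notin S\}$$
is projective stationary. Let $\langle Y_\alpha\;|\;\alpha<\kappa\rangle$
be a $\kappa$--chain in it. Then $Y_\alpha\in\cS$ for almost all
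$\alpha\in S$. So $\cS$ reflects at $\bigcup_\alpha Y_\alpha$, contrary to
part (b).
\end{proof}

\begin{corollary}
Assume CH. After adding one Cohen subset of $\omega_3$, there is a
projective stationary set of countably closed submodels of $H_{\omega_3}$
of size $\aleph_1$ that contains no $\omega_2$--chain. In this extension,
$\mathrm{WRP}(\omega_2,\omega_3)$ and the saturation of the nonstationary
ideal on the points of cofinality $\omega_1$ do not both hold.
\end{corollary}

\end{document}
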